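\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\bs}{\mathbf}

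\begin{document}
\title[Tensor squares over finite local rings]{Tensor squares and the conjugation representation of reductive groups over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heide, Saxl, Tiep and Zalesski showed that the square of the Steinberg character of a finite simple group of Lie type contains every irreducible character, except for some unitary groups of odd degree. We prove a theorem of this kind over finite local rings. Let $\bs G$ be a simply connected, absolutely simple group scheme over a complete discrete valuation ring $\cO$ with finite residue field of very good characteristic, and assume that $\bs G$ is not a unitary group of odd degree. Then, for every $r$, the quotient of $\bs G(\cO/\mf p^r)$ by its centre has an irreducible character whose square contains every irreducible character. There is no restriction on the rank or on the size of the residue field. We also bound the multiplicities from below, uniformly in $r$, and treat reductive groups such as $\GL_n$.
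\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We say that a finite group has the \emph{tensor square property} if it has an irreducible character $\chi$ such that $\chi^2$ contains every irreducible character. Such a $\chi$ is real, since $\chi^2$ contains the trivial character. The character of the action of the group on itself by conjugation is the sum of the $\chi\bar\chi$ over all irreducible $\chi$. The tensor square property therefore implies that every irreducible character occurs in the conjugation character, and that a single term of this sum already accounts for all of them.

The constituents of the conjugation character were studied by Frame \cite{Frame} and Roth \cite{Roth}. For finite simple groups of Lie type both questions were settled by Heide, Saxl, Tiep and Zalesski \cite{HSTZ}. They proved that the square of the Steinberg character contains every irreducible character, unless the group is $\mathrm{PSU}_n(q)$ with $n\geq3$ coprime to $2(q+1)$. In that case one character is missing even from the conjugation character. More recently, Monteiro and Stasinski \cite{MS2} found an irreducible character of $\GL_n(q)$ whose square contains every irreducible character that is trivial on the centre, and the tensor square property for the symmetric groups of degree other than $2,4,9$ was announced in \cite{OAI}.

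Much less is known over finite local rings, where the irreducible characters have not been classified. In response to a question of Hain \cite{Hain}, Tiep \cite{Tiep} showed that for $p\geq5$ the conjugation character of $\SL_2(\Z/p^r)$ contains every irreducible character that is trivial on the centre. Monteiro and Stasinski \cite{MS1} extended this to $p=2,3$, and to $\SL_2$ and $\GL_2$ over finite local principal ideal rings of odd residue characteristic. Gupta, Hassain and Singla \cite{GHS} studied multiplicities in products of regular characters of $\GL_2$ and $\GU_2$ over such rings. All of these results concern groups of rank one.

In this paper we prove the tensor square theorem over finite local principal ideal rings in arbitrary rank (Theorems~\ref{thm:odd} and~\ref{thm:two}). Let $\cO$ be a complete discrete valuation ring with maximal ideal $\mf p$ and residue field $\F_q$ of characteristic $p$, and put $\cO_r=\cO/\mf p^r$. Let $\bs G$ be a reductive group scheme over $\cO$ with irreducible root system of rank $\ell$. Assume that $p$ is very good for $\bs G$ and that $\bs G$ is not of type ${}^2A_{2n}$. We show that for every $r\geq2$ the group $\bs G(\cO_r)$ has a real irreducible character $\chi$, trivial on the centre, such that
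\begin{equation}\label{eq:main}
\langle\chi^2,\rho\rangle\geq c\,\rho(1)\,q^{-\ell s}
\end{equation}
for every non-linear irreducible character $\rho$ that is trivial on the centre. Here $s\geq1$ is minimal such that $\rho$ factors through $\bs G(\cO_s)$, and $c>0$ depends only on the special fibre of $\bs G$. If $\bs G$ is semisimple and simply connected, then the linear characters occur as well, so $\bs G(\cO_r)$ modulo its centre has the tensor square property, and hence also the property that Hain asked about. For example, $\PSL_n(\Z/N)$ with $N$ coprime to $n$, and $\mathrm{PSp}_{2g}(\Z/N)$ with $N$ odd, have the tensor square property (Corollary~\ref{cor:rings}).

In the last section we show that the result fails for $\SU_3$ for every $r$, that it can fail for $\SL_n$ when $p$ divides $n$, that it does not extend to non-principal rings, and that the linear characters of $\GL_2$ have to be excluded. We do not know what happens in general at bad primes or for odd unitary groups of higher degree, and we do not recover the result of \cite{MS1} on $\SL_2(\Z/2^r)$.

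The proofs in \cite{Tiep,MS1} start from a description of $\rho$ as an induced character. Ours uses no construction of $\rho$. The Steinberg character cannot serve as $\chi$, because it factors through $\bs G(\F_q)$, and we use a parabolically induced character of level $r$ instead. Several ingredients come from earlier work. Free orbits of a torus on the characters of an abelian unipotent subgroup are used in \cite[Section~3]{HSTZ} and \cite[Section~2]{MS2}. The Levi subgroup $\GL_{n-1}$ with its Singer torus appears in \cite[Section~3.1]{HSTZ}, and the Mackey term of two opposite parabolic subgroups in \cite[Section~4]{MS2}. Restriction to a Heisenberg unipotent radical goes back to Landazuri and Seitz \cite{LS}. The main new step is Theorem~\ref{thm:bound}, which reduces \eqref{eq:main}, for all $r$ at once, to two conditions over the residue field.

\subsection{Notation}\label{sec:notation}
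Write $k=\F_q$ and let $\pi$ be a generator of $\mf p$. Reductive groups have connected fibres. The group $\bs G$ is quasi-split and splits over an unramified extension of $\cO$. Fix a Borel subgroup and a maximal torus $\bs T$ in it, both defined over $\cO$. Let $\Phi$ be the absolute root system and $W$ the Weyl group. Frobenius acts on $\Phi$ through a diagram automorphism $\sigma$.

Until Section~\ref{sec:last} we assume that $\Phi$ is irreducible of rank $\ell$, that $\bs G$ is not of type ${}^2A_{2n}$, that $r\geq2$, and that $p$ is \emph{very good}. The last condition means that $p\nmid n$ in type $A_{n-1}$, that $p\geq3$ in types $B,C,D$, that $p\geq5$ in types $G_2,F_4,E_6,E_7$, and that $p\geq7$ in type $E_8$. A \emph{constant} is a positive real number depending only on the special fibre of $\bs G$.

For a smooth subgroup scheme $\bs H$ of $\bs G$, put $H=\bs H(\cO_r)$ and $H_i=\bs H(\cO_i)$, and let $\mf h$ be its Lie algebra over $k$. The maps $H\to H_i$ are surjective. Let $K^i$ be the kernel of $G\to G_i$, and put $H^i=H\cap K^i$ for any subgroup $H$ of $G$. Let $\bs Z$ be the scheme-theoretic centre of $\bs G$ (it is smooth; see Section~\ref{sec:basics}). The \emph{level} of $\rho\in\Irr(G)$ is the least $s\geq1$ such that $\rho$ is trivial on $K^s$.

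Let $G_1^+$ be the image in $G_1$ of the $k$-points of the simply connected cover of the derived group, and let $G^+$ be its preimage in $G$. Then $G/G^+$ is abelian, and $G^+=G$ if $\bs G$ is semisimple and simply connected. We write $\Irr^\circ(G)$ for the set of irreducible characters that are trivial on $Z$ and non-trivial on $G^+$. It contains all the non-linear ones that are trivial on $Z$. As usual, $\Irr(\Gamma\mid\lambda)$ denotes the set of irreducible characters of $\Gamma$ lying above $\lambda$.

\subsection{Informal outline of the proof}
We take $\chi=\Ind_P^G\tau$, where $P$ is a parabolic subgroup with Levi subgroup $M$ and $\tau\in\Irr(M)$ lies above a generic character of $M^{r-1}$. Then $\chi$ is irreducible and does not change when $P$ is replaced by its opposite. Hence $\chi\bar\chi$ contains $\Ind_M^G(\tau\bar\tau)$, and it remains to show that $\rho|_M$ and $\tau\bar\tau$ have a common constituent.

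The first step is to show that a fixed proportion of $\rho|_T$ is a multiple of the regular character of $T_s/Z_s$. This comes from a $\sigma$-stable Lagrangian in the Heisenberg group of the highest root, and it is where the type ${}^2A_{2n}$ is excluded. When $p$ is odd and $q$ is large compared with the rank, one can take $M=T$ and little more is needed.

For small $q$ the torus has no generic characters. We then let $M$ be, up to a central subgroup $D$, a group $\GL_m$ acting on a unipotent subgroup $A\cong\cO_r^m$. The first step gives $D$-fixed eigenvectors of $A$ in $\rho$. The stabiliser in $M/D$ of the corresponding eigenvalue is essentially a mirabolic group, and we need $\tau\bar\tau$ to meet every representation of that group. A character vanishing argument reduces this to a statement about cyclic vectors of matrices over the residue field.

Finally, $\chi$ has to be real. For odd $p$ this follows from a parity argument. For $p=2$ we find $\tau$ inside a self-dual principal series.

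\section{Preliminary lemmas}

This section contains one lemma on finite groups and one on matrices.

\begin{lem}\label{lem:real}
Let $p$ be odd, let $N$ be a normal $p$-subgroup of a finite group $\Gamma$, and let $\lambda$ be a linear character of $N$ that is $\Gamma$-conjugate to $\bar\lambda$. If the stabiliser $I$ of $\lambda$ has a normal Sylow $p$-subgroup $S$, then $\Irr(\Gamma\mid\lambda)$ contains a real character.
\end{lem}

\begin{proof}
Choose $g$ with $\lambda^g=\bar\lambda$. After replacing $g$ by an odd power, we may assume that it is a $2$-element. It normalises $I$ and $S$. The degrees of the characters in $\Irr(S\mid\lambda)$ are odd and their squares add up to $[S:N]$, so this set has odd cardinality. The permutation $\eta\mapsto\overline{\eta^g}$ of this set has $2$-power order, and hence fixes some $\eta$.

The stabiliser $J$ of $\eta$ in $I$ is normalised by $g$. Since $J/S$ has order prime to $p$, the character $\eta$ has a unique extension $\hat\eta$ to $J$ whose determinant has $p$-power order \cite[Corollary~8.16]{Isaacs}. By uniqueness, $\hat\eta^g$ is the complex conjugate of $\hat\eta$. Thus $\Ind_J^\Gamma\hat\eta$ is real. It is irreducible by two applications of the Clifford correspondence.
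\end{proof}

A square matrix is \emph{regular} if it has a cyclic vector. The first paragraph of the next proof is the classical pole placement argument from control theory.

\begin{lem}\label{lem:matrices}
Let $\F$ be a finite field, let $\mathcal C\subseteq\Mat_m(\F)$ be a similarity class of regular matrices, and let $0\neq v\in\F^m$. Assume that $|\F|\geq3$ or that $\mathcal C$ is the class of a Jordan block. Then for every $B\in\Mat_m(\F)$ there are $C_1,C_2\in\mathcal C$ such that $v$ is cyclic for $C_1$ and the image of $C_1-C_2-B$ lies in $\F v$.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the set of matrices for which $v$ is cyclic. If $X\in\mathcal U$ and $f$ is a row vector, then $X+vf\in\mathcal U$, and
\[
\det(t-X-vf)=\det(t-X)\Big(1-\sum_{i\geq0}(fX^iv)\,t^{-i-1}\Big).
\]
Distinct $f$ therefore give distinct characteristic polynomials, so every monic polynomial of degree $m$ arises. In particular, $X+vf\in\mathcal C$ for some $f$. It is thus enough to write $B=X_1-X_2$ with $X_1\in\mathcal U$ and $X_2\in\mathcal U\cup\mathcal C$.

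Choosing $Xv,X^2v,\dots$ in turn shows that $\mathcal U$ has density $\prod_{i=1}^{m-1}(1-|\F|^{-i})$ in $\Mat_m(\F)$. For $|\F|\geq3$ this exceeds $1/2$, so $\mathcal U$ meets $B+\mathcal U$.

Now let $\mathcal C$ be the class of a Jordan block with eigenvalue $a$. Choose a basis $v_1=v,v_2,\dots,v_m$ such that $Bv_i\in\langle v_1,\dots,v_{i+1}\rangle$ for $i<m$. Divide $\{1,\dots,m\}$ into intervals by cutting after $i$ exactly when $Bv_i\notin\langle v_1,\dots,v_i\rangle$. If $i$ is not last in its interval, put $Nv_i=v_{i+1}$. Otherwise let $Nv_i$ be the first basis vector of the preceding interval, or $0$ if there is none. Then $N$ is nilpotent with one Jordan block, so $X_2=a+N\in\mathcal C$. For $i<m$, the vector $(B+X_2)v_i$ lies in $\langle v_1,\dots,v_{i+1}\rangle$ but not in $\langle v_1,\dots,v_i\rangle$. Hence $B+X_2\in\mathcal U$.
\end{proof}

\section{Basics of the characters of $\mathbf{G}(\mathcal{O}_r)$}\label{sec:basics}

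We use the following standard consequences of $p$ being very good.
\begin{enumerate}
\item[(V1)] For any $\Psi\subseteq\Phi$, the group $X^*(\bs T)/\Z\Psi$ has no $p$-torsion \cite[I, \S4]{SpSt}. So if $\Psi$ is $\sigma$-stable, then $\bigcap_{\gamma\in\Psi}\ker\gamma$ is a smooth subgroup of $\bs T$. In particular, $\bs Z$ is smooth.
\item[(V2)] The non-zero coefficients in the Chevalley commutator formula are prime to $p$. The group $G_1^+$ is quasi-simple or a quotient of $\SL_2(3)$ \cite[Theorem~24.17]{MT}.
\item[(V3)] The $kG_1$-module $\mf g/\mf z$ is irreducible. Indeed, it is irreducible for the algebraic group \cite{Hiss} with restricted highest weight, so Steinberg's restriction theorem \cite{St63} applies.
\item[(V4)] Regard $x\in\Z\Phi\otimes\bar k$ as a linear form on $\mf g\otimes\bar k$ that vanishes on the root spaces. If $\langle x,\alpha^\vee\rangle\neq0$ for all $\alpha\in\Phi$, then the stabilisers of $x$ in $\bs G(\bar k)$ and $\mf g\otimes\bar k$ are $\bs T(\bar k)$ and $\mf t\otimes\bar k$. Indeed, $\mf g/\mf z$ is self-dual and its semisimple elements have connected centralisers \cite[Theorem~3.14]{St75}.
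\end{enumerate}

Let $\bs H$ be a smooth subgroup of $\bs G$. For $1\leq j<r$ we have $H^j/H^{j+1}\cong\mf h$, and we call the image of $h\in H^j$ its \emph{leading term} in degree $j$. We have $[H^i,H^j]\subseteq H^{i+j}$, and the commutator induces the Lie bracket on leading terms. In particular, $H^{r-1}\cong\mf h$ is central in $H^1$. Fix a non-trivial additive character $\psi$ of $k$. The characters of $H^{r-1}$ are then $\psi_\xi=\psi\circ\xi$ for $\xi\in\mf h^*$. By Clifford's theorem, the $\xi$ that occur in an irreducible character of $H$ form one $H_1$-orbit. Put
\[
\mf h_\xi=\{Y\in\mf h\mid\xi([Y,\mf h])=0\}.
\]

\begin{lem}\label{lem:vanish}
Let $E\neq0$ be a representation of $H^1$ on which $H^{r-1}$ acts by $\psi_\xi$, and let $d=\dim\mf h/\mf h_\xi$.
\begin{enumerate}
\item If $1\leq j\leq r-2$ and $h\in H^j$ has leading term outside $\mf h_\xi$, then $h$ has trace zero on $E$, and also on $\End(E)^{H^i}$ for every $i>j$.
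\item For $1\leq j\leq r-1$ we have $\dim\End(E)^{H^j}\geq q^{(j-1)d}$. In particular, $(\dim E)^2\geq q^{(r-2)d}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is a $y\in H^{r-1-j}\subseteq H^1$ with $\psi_\xi([y,h])\neq1$. As $yhy^{-1}=[y,h]h$, the trace of $h$ on $E$ is zero. The trace of $h$ on $\End(E)^{H^i}$ is the average of $|\tr(h'\mid E)|^2$ over $h'\in hH^i$, and these elements all have the same leading term.

(2) The case $j=1$ is clear. For $j\leq r-2$, the character of $H^j/H^{j+1}\cong\mf h$ on $\End(E)^{H^{j+1}}$ vanishes outside $\mf h_\xi$ by (1). Hence $\dim\End(E)^{H^j}\leq q^{-d}\dim\End(E)^{H^{j+1}}$.
\end{proof}

Let $\bs P=\bs M\bs U$ and $\bs P^-=\bs M\bs U^-$ be opposite parabolic subgroups over $\cO$ with $\bs T\subseteq\bs M$. We embed $\mf m^*$ in $\mf g^*$ by extending forms by zero on $\mf u\oplus\mf u^-$, and we inflate characters of $M$ to $P$ and $P^-$ without comment.

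\begin{defn}
A form $\xi\in\mf m^*$ is \emph{generic} if its stabiliser in $G_1$ lies in $M_1$ and $\mf g_\xi\subseteq\mf m$.
\end{defn}

Results like the first assertion below are due to Hill \cite{Hill93} for $\GL_n$ and to Lusztig \cite{Lusztig} for induction from tori. We include a proof in the form that we need.

\begin{prop}\label{prop:induction}
Let $\xi\in\mf m^*$ be generic. Then $\tau\mapsto\Ind_P^G\tau$ maps $\Irr(M\mid\psi_\xi)$ onto $\Irr(G\mid\psi_\xi)$. Moreover, if $\tau\in\Irr(M\mid\psi_\xi)$ and $\chi=\Ind_P^G\tau$, then $\chi\bar\chi$ contains $\Ind_M^G(\tau\bar\tau)$.
\end{prop}

\begin{proof}
Let $\Omega$ be the $M_1$-orbit of $\xi$, and let $\tilde\Omega$ be the set of $\eta\in\mf g^*$ with $\eta|_{\mf u}=0$ and $\eta|_{\mf m}\in\Omega$. This set is $P_1$-stable and has $|\Omega||U_1|$ elements, so by genericity it is the $P_1$-orbit of $\xi$. Hence every $\eta\in\tilde\Omega$ has trivial stabiliser in $U_1$, and $\mf g_\eta\cap\mf u=0$.

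Let $V$ be a representation of $PK^1$ in which $K^{r-1}$ acts only through characters $\psi_\eta$ with $\eta\in\tilde\Omega$. Then $U^{r-1}$ acts trivially. The elements of $U\setminus U^1$ stabilise no eigenspace of $K^{r-1}$, so they have trace zero. The elements of $U^1\setminus U^{r-1}$ have trace zero by Lemma~\ref{lem:vanish}. Therefore
\begin{equation}\label{eq:U}
\dim V^U=\dim V/[U:U^{r-1}].
\end{equation}

This applies to $V=\Ind_P^{PK^1}\tau$, because $K^{r-1}$ is central in $K^1$. Since $[PK^1:P]=[U:U^{r-1}]$, we get $\dim V^U=\tau(1)$, and $V$ is irreducible by Frobenius reciprocity. Conversely, if $V$ is irreducible and lies above $\psi_\xi$, then $V^U\neq0$ by \eqref{eq:U}. Any irreducible constituent $\tau$ of the $M$-module $V^U$ lies above $\psi_\xi$, and then $V=\Ind_P^{PK^1}\tau$. The stabiliser of $\psi_\xi$ in $G$ lies in $PK^1$, so the first assertion follows from the Clifford correspondence.

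In the same way, $\Ind_{P^-}^G\tau$ is irreducible. As $P\cap P^-=M$, Mackey's formula shows that $\langle\chi,\Ind_{P^-}^G\tau\rangle\neq0$, so these two characters are equal. Thus $\chi\bar\chi=\Ind_P^G\tau\cdot\Ind_{P^-}^G\bar\tau$, and the trivial double coset contributes $\Ind_M^G(\tau\bar\tau)$ to this product.
\end{proof}

\section{Restriction to the torus $T$}

In this section we show that the characters in $\Irr^\circ(G)$ have a large free part on restriction to $T$. For $\GL_n(q)$, the existence of a free part is \cite[Theorem~2.3 and Remark~2.4]{MS2}, and it is suggested there that something similar may hold for other groups and over finite rings.

For $\gamma\in\Phi$, let $\bs U_\gamma$ be the product of the root subgroups in the $\sigma$-orbit of $\gamma$. Since the type is not ${}^2A_{2n}$, these commute, and $\bs U_\gamma(\cO_s)\cong\cO_\gamma/\pi^s\cO_\gamma$ for an unramified extension $\cO_\gamma$ of $\cO$. An element $t\in T_s$ acts on this group as multiplication by $\gamma(t)$. We call a character of a free $\cO_s$-module $A$ \emph{primitive} if it is non-trivial on $\pi^{s-1}A$. A primitive character of $\bs U_\gamma(\cO_s)$ is fixed by $t$ only if $\gamma(t)=1$.

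Let $\theta$ be the highest root and put $\Sigma=\{\alpha\in\Phi\mid\langle\alpha,\theta^\vee\rangle=1\}$. Then $\alpha\mapsto\theta-\alpha$ is an involution of $\Sigma$ without fixed points.

\begin{lem}\label{lem:Lagrangian}
There is a $\sigma$-stable subset $\Sigma^+\subseteq\Sigma$ that contains exactly one root from each pair $\{\alpha,\theta-\alpha\}$. The set $\Lambda=\Sigma^+\cup\{\theta\}$ spans $\Z\Phi$, and every root is $W^\sigma$-conjugate to a root in $\Lambda$.
\end{lem}

\begin{proof}
If $\sigma=1$, any choice will do. Otherwise $\Phi$ has type $A_{2n-1}$, $D_n$ or $E_6$, so $\theta$ has odd height. We take the roots in $\Sigma$ whose height is more than half that of $\theta$.

The lattice $\Z\Lambda$ contains $\Sigma$, and hence all roots that are not orthogonal to $\theta$. Let $\gamma$ be a root outside $\Z\Lambda$, so that $\gamma\perp\theta$. If $\gamma$ were not orthogonal to some $\alpha\in\Sigma$, then one of $\alpha\pm\gamma$ would lie in $\Sigma$, which is impossible. Thus $\Phi\setminus\Z\Lambda$ is orthogonal to $\Phi\cap\Z\Lambda$. It is empty because $\Phi$ is irreducible.

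If $\sigma=1$, then $W$ is transitive on the roots of each length. If $\sigma\neq1$, then $W^\sigma$ is transitive on the fixed roots and on the non-trivial $\sigma$-orbits, which correspond to the long and short relative roots. The root $\theta$ is long and fixed. As $\Lambda$ spans $\Z\Phi$, it also contains a short root, or a non-fixed root, whenever $\Phi$ does.
\end{proof}

\begin{prop}\label{prop:torus}
There is a constant $c_1$ with the following property. Let $V$ afford a character $\rho\in\Irr^\circ(G)$ of level $s$, and let $\gamma\in\Phi$. Then $V$ has a $T$-stable subspace $V'$ such that
\begin{enumerate}
\item $\dim V'\geq c_1\rho(1)$;
\item $V'$ is a free $\mathbb C[T_s/Z_s]$-module;
\item $V'$ lies in the sum of the eigenspaces of primitive characters of $\bs U_\gamma(\cO_s)$.
\end{enumerate}
\end{prop}

\begin{proof}
The elements of $W^\sigma$ have representatives in $G$, so we may assume that $\gamma\in\Lambda$. We work in $G_s$.

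Let $J_0=\pi^{s-1}\bs U_\theta(\cO_s)$, and let $J$ be its normal closure. If $s=1$, then $J=G_1^+$ by (V2). If $s\geq2$, then $J$ is a submodule of $K^{s-1}/K^s\cong\mf g$, and $J+\mf z=\mf g$ by (V3). In either case $\rho$ is non-trivial on $J$, so $V^J=0$. The group $J$ is generated by at most $|G_1|$ conjugates of $J_0$, so $V^{J_0}$ has codimension at least $\rho(1)/|G_1|$. This codimension is the total dimension of the eigenspaces of the primitive characters of $\bs U_\theta(\cO_s)$.

Let $\bs N$ and $\bs L$ be the unipotent groups with roots $\Sigma\cup\{\theta\}$ and $\Lambda$, respectively. The only root with $\langle\,\cdot\,,\theta^\vee\rangle\geq2$ is $\theta$. So two root subgroups in $\bs N$ commute unless their roots add up to $\theta$, and then their commutator lies in $\bs U_\theta$. Thus $\bs L$ is abelian and normal in $\bs N$. By (V2), the commutator gives a perfect $\cO_s$-bilinear pairing
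\[
N_s/L_s\times L_s/\bs U_\theta(\cO_s)\longrightarrow\bs U_\theta(\cO_s)\cong\cO_s,
\]
as one sees after an unramified base change. It follows that $N_s$ is transitive on the extensions to $L_s$ of any primitive character of $\bs U_\theta(\cO_s)$. All these extensions therefore have the same multiplicity in $V$.

The group $L_s$ is the direct product of the $\bs U_\alpha(\cO_s)$, where $\alpha$ runs over representatives of the $\sigma$-orbits in $\Lambda$. Let $V'$ be the sum of the eigenspaces of the characters of $L_s$ that are primitive on every factor. Then (3) holds, and by the last two paragraphs (1) holds with $c_1=|G_1|^{-1}(1-q^{-1})^{|\Sigma^+|}$. An element $t\in T_s$ that fixes one of these characters satisfies $\alpha(t)=1$ for all $\alpha\in\Lambda$, so $t\in Z_s$ by Lemma~\ref{lem:Lagrangian}. Thus $T_s/Z_s$ permutes the eigenspaces freely, which proves (2).
\end{proof}

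\section{Transverse triples and the multiplicity bound}

We now reduce the problem to the residue field. Consider a Levi subgroup $\bs M$ as in Section~\ref{sec:basics} and a non-empty $\sigma$-stable set of roots $\Psi$. We require that the root subgroups for $\Psi$ commute, that their product $\bs A$ is normalised by $\bs M$, which acts linearly on it, and that
\[
\bs D=\bigcap_{\gamma\in\Psi}\ker\gamma\subseteq\bs T
\]
is central in $\bs M$. The group $\bs D$ is smooth by (V1), contains $\bs Z$ and centralises $\bs A$. For $v\in\mf a^*$, let $\mf m_v$ be the stabiliser of $v$ in $\mf m$.

Let $\xi\in\mf m^*$ have $M_1$-orbit $\Omega$. We call a pair $(\eta_1,\eta_2)\in\Omega^2$ \emph{free at} $v$ if the stabilisers of $(v,\eta_1,\eta_2)$ in $M_1$ and in $\mf m$ are $D_1$ and $\mf d$, respectively.

\begin{defn}
The triple $(\bs M,\Psi,\xi)$ is \emph{transverse} if $\xi$ is generic, $\dim\mf m_\xi=\dim\bs T$, and the following hold for every non-zero $v\in\mf a^*$.
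\begin{enumerate}
\item[(T1)] Some pair of the form $(\eta,\eta)$ is free at $v$.
\item[(T2)] Every linear form on $\mf m_v/\mf d$ is induced by $\eta_1-\eta_2$ for some pair $(\eta_1,\eta_2)$ that is free at $v$.
\end{enumerate}
\end{defn}

Neither condition involves $r$.

\begin{thm}\label{thm:bound}
There is a constant $c$ such that, if $(\bs M,\Psi,\xi)$ is transverse, then
\[
\langle\chi\bar\chi,\rho\rangle\geq c\,\rho(1)\,q^{-\ell s}
\]
for every $\chi\in\Irr(G\mid\psi_\xi)$ and every $\rho\in\Irr^\circ(G)$ of level $s$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:induction}, $\chi=\Ind_P^G\tau$ for some $\tau\in\Irr(M\mid\psi_\xi)$. Let $E$ afford $\tau$ and let $V$ afford $\rho$. By the same proposition and Frobenius reciprocity,
\begin{equation}\label{eq:reduce}
\langle\chi\bar\chi,\rho\rangle\geq\dim(V\otimes\End(E))^M.
\end{equation}
Write $E=\bigoplus_{\eta\in\Omega}E_\eta$ for the decomposition under $M^{r-1}$, and put $d=\dim\bs M-\dim\bs T$. The group $D$ acts on $E$ by scalars, so it acts trivially on $\End(E)$.

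The space $V^D$ is stable under $M$ and $A$. For a character $b$ of $A_s$, let $V_b$ be its eigenspace in $V^D$. Proposition~\ref{prop:torus}, applied to a root in $\Psi$, gives
\begin{equation}\label{eq:primitive}
\sum_{b\text{ primitive}}\dim V_b\geq\frac{c_1\rho(1)}{|D_s/Z_s|}.
\end{equation}

Fix a primitive $b$ and let $Q$ be its stabiliser in $M$, which contains $DM^s$. We may regard $b$ as an $\cO_s$-linear form on $A_s$, and its reduction $v\in\mf a^*$ is non-zero. The image of $Q$ in $M_1$ fixes $v$. For $1\leq j<s$, the leading terms of the elements of $Q^j$ lie in $\mf m_v$.

\smallskip
\noindent\emph{Claim.} There is a pair $(\eta_1,\eta_2)$, free at $v$, such that
\[
\dim\big(V_b\otimes\Hom(E_{\eta_2},E_{\eta_1})\big)^{Q^1}\geq\frac{q^{(s-2)d}\dim V_b}{|\mf m|\,[Q:DM^s]}.
\]

We first choose the pair, together with a $Q^1$-stable subspace $S$ of the tensor product and a normal subgroup $R$ of $Q^1$ that acts trivially on $S$. If $s<r$, take $\eta_1=\eta_2=\eta$ as in (T1), and put
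\[
S=V_b\otimes\End(E_\eta)^{M^s},\qquad R=D^1M^s.
\]
If $s=r$, then $Q^{r-1}\cong\mf m_v$ is central in $Q^1$. It acts on $V_b$ through characters $\psi\circ\beta$, where $\beta$ is a linear form on $\mf m_v/\mf d$. Choose $\beta$ whose eigenspace $V_{b,\beta}$ has dimension at least $\dim V_b/|\mf m|$. By (T2), there is a free pair with $\eta_1-\eta_2=-\beta$ on $\mf m_v$. Put
\[
S=V_{b,\beta}\otimes\Hom(E_{\eta_2},E_{\eta_1}),\qquad R=D^1Q^{r-1}.
\]
In both cases $R$ acts trivially on $S$ and $[Q^1:R]\leq[Q:DM^s]$. The spaces $E_\eta$ all have the same dimension, so Lemma~\ref{lem:vanish}(2) gives $\dim S\geq q^{(s-2)d}\dim V_b/|\mf m|$.

Let $h\in Q^1\setminus R$. Multiply $h$ by an element of $D^1$ so that it lies in $M^j$ with $j$ as large as possible. This does not change its action on $S$. Since $h\notin R$, we have $j<s$ and $j\leq r-2$. The leading term $Y$ of $h$ lies in $\mf m_v$, and it does not lie in $\mf d$, by the maximality of $j$ and the smoothness of $\bs D$. As the pair is free at $v$, we have $Y\notin\mf m_{\eta_1}$ or $Y\notin\mf m_{\eta_2}$. By Lemma~\ref{lem:vanish}(1), $h$ has trace zero on $S$. Hence $\dim S^{Q^1}=\dim S/[Q^1:R]$, and the claim follows.

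\smallskip
The group $M$ permutes the summands $V_b\otimes\Hom(E_{\eta_2},E_{\eta_1})$ of $V^D\otimes\End(E)$. For the pair in the claim, the stabiliser of $(b,\eta_1,\eta_2)$ is $DQ^1$, and $D$ acts trivially. The $Q^1$-fixed vectors of this summand therefore give rise to a space of $M$-fixed vectors of the same dimension. We take one such summand for each $M$-orbit of primitive characters $b$. The orbit of $b$ has $[M:Q]$ elements, and $[M:Q][Q:DM^s]=|M_s/D_s|$. So \eqref{eq:reduce} and \eqref{eq:primitive} give
\[
\langle\chi\bar\chi,\rho\rangle\geq\frac{q^{(s-2)d}}{|\mf m|\,|M_s/D_s|}\sum_{b\text{ primitive}}\dim V_b\geq\frac{c_1q^{(s-2)d}\rho(1)}{|\mf m|\,|M_s/Z_s|}.
\]
Since $|M_s/Z_s|=|M_1/Z_1|\,q^{(s-1)(d+\ell)}$, the theorem follows.
\end{proof}

\section{Special orbits and intersections with their stabilisers}\label{sec:special}

All but one of our transverse triples come from a subsystem of type $A$. Suppose that $\Phi$ has a closed subsystem
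\[
\{e_i-e_j\mid1\leq i,j\leq m+1,\ i\neq j\}
\]
of type $A_m$ that is fixed pointwise by $\sigma$, and put $k'=k$. In type ${}^2A_{2n-1}$ we also allow the subsystem on the first $n=m+1$ coordinates, which $\sigma$ interchanges with the one on the last $n$ coordinates. In that case we put $k'=\F_{q^2}$, and $\GL_m$ and $\SL_m$ stand for the Weil restrictions from the unramified quadratic extension of $\cO$.

Let $\Phi_M$ consist of the $e_i-e_j$ with $i,j\leq m$, and let $\Psi$ consist of the $e_{m+1}-e_i$ with $i\leq m$, in each case together with their images under $\sigma$. We assume that $\Phi_M$ is the set of all roots orthogonal to some $\sigma$-fixed vector. It is then the root system of a Levi subgroup $\bs M$ as in Section~\ref{sec:basics}, whose Weyl group we denote by $W_M$.

The group $\bs A$ is a vector group, and the action of $\bs M$ on its dual gives a homomorphism
\[
\varphi:\bs M\longrightarrow\GL_m.
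\]
It maps root subgroups isomorphically to root subgroups and maps $\bs T$ onto the diagonal torus. Its kernel is the smooth central subgroup $\bs D$. Thus $\varphi$ is smooth and surjective, and it maps the derived group $\bs M'$ isomorphically onto $\SL_m$. We identify $\mf a^*$ with $k'^m$. Through the trace form, a matrix $C\in\Mat_m(k')$ gives a form $\varphi^*C\in\mf m^*$, and these are exactly the forms that vanish on $\mf d$.

\begin{lem}\label{lem:transverse}
Let $\xi\in\mf m^*$ be generic with orbit $\Omega=\xi_0+\varphi^*\mathcal C$, where $\xi_0$ vanishes on $\mf m'$ and $\mathcal C$ is a similarity class of regular matrices. If $q\geq3$ or $\mathcal C$ is the class of a Jordan block, then $(\bs M,\Psi,\xi)$ is transverse.
\end{lem}

\begin{proof}
The stabilisers of $\xi_0+\varphi^*C$ in $M_1$ and $\mf m$ are the preimages of the centralisers of $C$. In particular, $\dim\mf m_\xi=\dim\bs D+m[k':k]=\dim\bs T$.

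Let $v\neq0$, and choose $C_1\in\mathcal C$ for which $v$ is cyclic. A matrix commuting with $C_1$ is determined by its value on $v$. So every pair with first member $\xi_0+\varphi^*C_1$ is free at $v$, and (T1) holds. We have $\mf m_v/\mf d=\{Y\in\Mat_m(k')\mid Yv=0\}$, and the annihilator of this space consists of the matrices with image in $k'v$. Thus (T2) follows from Lemma~\ref{lem:matrices}.
\end{proof}

Let $F$ be the Frobenius map on $\Z\Phi\otimes\bar k$, which acts by $\sigma$ on the first factor and by $a\mapsto a^q$ on the second.

\begin{lem}\label{lem:x}
Let $p$ be odd, and suppose that $x\in\Z\Phi\otimes\bar k$ satisfies
\begin{equation}\label{eq:x}
\langle x,\alpha^\vee\rangle\neq0\ \text{ for all }\alpha\in\Phi,\qquad F(x)\in W_Mx,\qquad -x\in Wx.
\end{equation}
Then there is a transverse triple $(\bs M,\Psi,\xi)$ such that $\xi$ vanishes on $\mf z$, is $G_1$-conjugate to $-\xi$, and has abelian stabiliser in $G_1/Z_1$.
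\end{lem}

\begin{proof}
The $\bs M(\bar k)$-orbit of $x$ is $F$-stable, so by Lang's theorem it contains some $\xi\in\mf m^*$, which vanishes on $\mf z$. By (V4), the stabiliser of $\xi$ in $\bs G(\bar k)$ is a maximal torus of $\bs M(\bar k)$, and $\xi$ is generic. The forms $\xi$ and $-\xi$ are conjugate over $\bar k$ and have connected stabiliser, so they are $G_1$-conjugate.

Since $\mf d\cap\mf m'=0$, there is a $\xi_0\in\mf m^*$ that vanishes on $\mf m'$ and agrees with $\xi$ on $\mf d$. Then $\xi=\xi_0+\varphi^*C$ for some $C$. The centraliser of $C$ is a torus, so $C$ is regular semisimple. The determinant maps the rational points of this torus onto $k'^\times$, so $\SL_m(k')$ is transitive on the similarity class of $C$. As $\varphi(M_1)\supseteq\SL_m(k')$, Lemma~\ref{lem:transverse} applies.
\end{proof}

\section{The case when $p$ is odd}

Throughout this section $p$ is odd. We produce a subsystem and an element $x$ satisfying \eqref{eq:x} in every case except type $C_2$ with $q=3$, which we treat directly. For $a\in\bar k$ we write $a_i=a^{q^{i-1}}$.

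\subsection{The classical types}
We use the usual coordinates. The subsystem $A_m$ lies on the first $m+1$ of them, so that $\Phi_M$ is generated by a $\sigma$-stable set of simple roots. In each case $F$ permutes the first $m$ coordinates of $x$ cyclically and fixes the others, which gives $F(x)\in W_Mx$. We use repeatedly that if $a$ generates $\F_{q^m}^\times$, then $a_1^2,\dots,a_m^2$ are distinct. This holds because $2(q^i-1)<q^m-1$ for $i<m$.

\emph{Type $A_{n-1}$.} If $n=2$, take $m=1$ and $x=(1,-1)$. If $n\geq3$, let $m$ be the even one of $n-1$ and $n-2$, and let $a^2$ generate $\F_{q^{m/2}}^\times$. Then $a$ has degree $m$ over $k$ and $-a$ is one of its conjugates. Take
\[
x=(a_1,\dots,a_m,0)\quad\text{or}\quad x=(a_1,\dots,a_m,1,-1).
\]
The coordinates are distinct and form a set that is stable under negation, so \eqref{eq:x} holds.

\emph{Type ${}^2A_{2n-1}$ with $n\geq3$.} Here $F(x)_i=-x_{2n+1-i}^q$. Take $m=n-1$. If $m$ is odd, let $a$ generate $\F_{q^m}^\times$, and if $m$ is even, let $a^2$ generate $\F_{q^m}^\times$. Put $b_i=a_{2i-1}$ and
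\[
x=(b_1,\dots,b_m,1,-1,-b_m^q,\dots,-b_1^q).
\]
For odd $m$, the first and last blocks consist of the conjugates of $a$ and of $-a$, respectively. For even $m$ we have $a_{m+1}=-a$, and the two blocks together consist of the $2m$ conjugates of $a$. In both cases the coordinates are distinct and form a set that is stable under negation.

\emph{Types $B_\ell$ and $C_\ell$ with $\ell\geq2$ and $(\ell,q)\neq(2,3)$.} Take $m=\ell-1$, a generator $a$ of $\F_{q^m}^\times$, and $x=(a_1,\dots,a_m,1)$. The squares of the coordinates are distinct and non-zero, and $-1\in W$.

\emph{Types $D_\ell$ with $\ell\geq4$ and ${}^2D_\ell$ with $\ell\geq3$.} The second family includes ${}^2A_3$. Take $m=\ell-1$ and $m=\ell-2$, respectively. Let $a$ generate $\F_{q^m}^\times$, choose $\delta\neq0$ with $\delta^q=-\delta$, and put
\[
x=(a_1,\dots,a_m,0)\quad\text{and}\quad x=(a_1,\dots,a_m,0,\delta),
\]
respectively. As $\delta^2$ is a non-square in $k$, the squares of the coordinates are distinct. Since one coordinate is zero, $-x\in Wx$.

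\subsection{The exceptional types}

\emph{Types $G_2$, $E_7$ and $E_8$.} These have a closed subsystem of type $A_\ell$, and we take $m=\ell$. Normalise the $e_i$ so that $e_1+\dots+e_{\ell+1}=0$. Up to sign, the remaining roots are the sums of one, four and three distinct $e_i$, respectively. So $\Phi_M$ is the set of roots orthogonal to $e_{\ell+1}$. Let $a_1,\dots,a_\ell$ be a normal basis of $\F_{q^\ell}$ over $k$, and put
\[
x=(a_1,\dots,a_\ell,-a_1-\dots-a_\ell).
\]
Up to scalars, the only $k$-linear relation among the coordinates is that their sum is zero. Up to a unit, $\langle x,\alpha^\vee\rangle$ is the difference of two coordinates or the sum of a proper non-empty set of them, so it is non-zero. Clearly $F(x)\in W_Mx$, and $-1\in W$.

\emph{Types $F_4$, $E_6$ and ${}^2E_6$.} The roots of $F_4$ are $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. In type $E_6$, let $w_0\in W$ be the longest element. The orthogonal projections of the roots to the fixed space of $-w_0$ form a system of type $F_4$, whose long roots are the roots fixed by $-w_0$. We use the same coordinates on this space, on which $\sigma$ acts trivially. In all three cases take $m=3$ and the subsystem $\{e_i-e_j\}$. The only roots of $F_4$ in the span of $\Phi_M$ are those of $\Phi_M$, so $\Phi_M$ has the required form.

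Choose $a\in\F_{q^3}\setminus k$ of trace zero, and put $x=(a_1,a_2,a_3,1)$. Up to units, the values $\langle x,\alpha^\vee\rangle$ are $a_i-a_j$, $a_i$, $a_i\pm1$, $2a_i\pm1$ and $1$. None of these is zero. Moreover, $F(x)\in W_Mx$ and $w_0x=-x$.

\emph{Type ${}^3D_4$.} Take $m=1$, with the subsystem generated by the central simple root, so that $\bs M=\bs T$. Choose $a$ as in the previous case. Let $x$ take the value $1$ on the central simple coroot and the values $a_1,a_2,a_3$ on the other three, in the order that makes $F(x)=x$. Its values on the positive coroots are $a_i$, $1\pm a_i$, $1$ and $2$. Also $-1\in W$.

\subsection{The case of type $C_2$ with $q=3$}

\begin{lem}\label{lem:C2}
The conclusion of Lemma~\ref{lem:x} holds in type $C_2$ with $q=3$.
\end{lem}

\begin{proof}
Let $\bs M$ be the Siegel Levi subgroup and $\Psi=\{2e_1,e_1+e_2,2e_2\}$. Then $\bs D=\bs Z$, and $\bs M/\bs Z\cong\mathbb G_{\mathrm m}\times\PGL_2$ acts on $\mf a^*\cong\mf{sl}_2(k)$ by scaling and conjugation. The group $M_1$ maps onto $\PGL_2(k)$.

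Let $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\xi$ correspond to $\diag(J,-{}^tJ)$ under $(\mf g/\mf z)^*\cong\mf{sp}_4(k)$. The semisimple part of this matrix has centraliser $\bs M$, so $\xi$ is generic. Since $J$ is similar to ${}^tJ$, the form $\xi$ is conjugate to $-\xi$. We have $\Omega=\xi_0+\mathcal N$, where $\xi_0$ is invariant and $\mathcal N$ is the set of non-zero nilpotent elements of $\mf{sl}_2(k)$. So $\dim\mf m_\xi=\dim\bs T$, and the stabiliser of $\xi$ in $G_1/Z_1$ is abelian.

Let $n\in\mathcal N$ and $v\notin kn$. The centraliser of $n$ in $\PGL_2(k)$ acts unipotently on $\mf{sl}_2(k)$, and its non-trivial elements fix only $kn$. So the stabiliser of $(v,n)$ in $k^\times\times\PGL_2(k)$ is trivial. The same argument applies in the Lie algebra. Thus $(\xi_0+n_1,\xi_0+n_2)$ is free at $v$ unless both $n_i$ lie in $kv$. This gives (T1).

In suitable coordinates the determinant on $\mf{sl}_2(\F_3)$ is a multiple of $y_1^2+y_2^2+y_3^2$. Then $\mathcal N=\{(\pm1,\pm1,\pm1)\}$, so $\mathcal N-\mathcal N=\mf{sl}_2(k)$. The space $\mf m_v/\mf z=\{(t,Y)\mid tv+[Y,v]=0\}$ projects injectively to $\mf{sl}_2(k)$. Every linear form on it is therefore induced by some $n_1-n_2$. If both $n_i$ lie in $kv$, then $v$ is nilpotent, and $\tr(vY)=0$ for all $Y$ that normalise $kv$. The form is then zero, and is also induced by the pair in (T1). This proves (T2).
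\end{proof}

\subsection{The main theorem when $p$ is odd}

Recall the standing assumptions of Section~\ref{sec:notation}.

\begin{thm}\label{thm:odd}
Assume that $p$ is odd. There are a form $\xi\in\mf g^*$ and a constant $c$ such that the following hold for every $r\geq2$.
\begin{enumerate}
\item Every $\chi\in\Irr(G\mid\psi_\xi)$ satisfies $\langle\chi\bar\chi,\rho\rangle\geq c\,\rho(1)q^{-\ell s}$ for all $\rho\in\Irr^\circ(G)$, where $s$ is the level of $\rho$.
\item Some $\chi\in\Irr(G\mid\psi_\xi)$ is real and trivial on $Z$.
\end{enumerate}
For $\chi$ as in \textup{(2)}, the square $\chi^2$ contains every non-linear irreducible character of $G/Z$. If $\bs G$ is semisimple and simply connected, it contains every irreducible character of $G/Z$.
\end{thm}

\begin{proof}
Take the transverse triple given by Lemma~\ref{lem:x} or Lemma~\ref{lem:C2}. Then (1) is Theorem~\ref{thm:bound}. Since $\xi$ vanishes on $\mf z$, we may regard $\psi_\xi$ as a character of the normal $p$-subgroup $ZK^{r-1}/Z$ of $G/Z$. It is conjugate to its complex conjugate. Its stabiliser is an extension of an abelian group by the $p$-group $ZK^1/Z$, and so has a normal Sylow $p$-subgroup. Lemma~\ref{lem:real} now gives (2). The last two assertions follow because $G/G^+$ is abelian, and is trivial in the simply connected case.
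\end{proof}

\section{The case when $p=2$}

Assume now that $p=2$. Our hypotheses then force $\bs G$ to be of type $A_m$ with $m$ even and $\sigma=1$. The parity argument is no longer available, and we construct a real character by hand, using the Gelfand--Graev character over $\cO_r$ (see \cite{Hill95}). We identify $\Mat_m(k)$ with its dual by the trace form, and let $J$ be the Jordan block of size $m$ with eigenvalue $1$.

\begin{lem}\label{lem:selfdual}
The group $H=\GL_m(\cO_r)$ has a real irreducible character above $\psi_J$.
\end{lem}

\begin{proof}
Let $B$ and $U$ be the upper triangular and unitriangular subgroups of $H$. Choose a character $\mu$ of $\cO_r^\times$ with $\mu(1+\pi^{r-1}y)=\psi(y)$ for all $y$. As $p=2$, the same formula holds for $\bar\mu$. Put
\[
\Pi=\Ind_B^H(\mu,\bar\mu,\dots,\mu,\bar\mu).
\]
Every element of $\GL_2(\cO_r)$ has the form $a+\pi^jX$ with $X$ similar to a companion matrix, and is therefore conjugate to its transpose. Transposition interchanges the upper and lower triangular groups, so $(\mu,\bar\mu)$ and $(\bar\mu,\mu)$ induce the same character of $\GL_2(\cO_r)$. By induction in stages, $\Pi$ is real.

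Let $\nu(u)=\psi'(\sum_iu_{i,i+1})$ for $u\in U$, where $\psi'$ is a primitive character of $\cO_r$. This character is conjugate to $\bar\nu$ under a diagonal matrix, so $\Ind_U^H\nu$ is real. We compute $\langle\Pi,\Ind_U^H\nu\rangle$ by Mackey's formula. Every double coset in $U\backslash H/B$ has a representative $g$ that is congruent modulo $\mf p$ to a permutation matrix $w$. If $w$ is not the longest permutation, then $U\cap gUg^{-1}$ contains the intersection of a simple root subgroup with $H^{r-1}$. As $\nu$ is non-trivial on this intersection, the double coset contributes nothing. Above the longest permutation there is a single double coset, for which $U\cap gBg^{-1}=1$. Hence $\langle\Pi,\Ind_U^H\nu\rangle=1$. The unique common constituent $\tau_0$ of these two real characters is real.

Since $\tau_0|_U$ contains $\nu$, the orbit of $\tau_0$ contains a matrix with non-zero subdiagonal entries and zeros below them. Such a matrix is regular. Since $\tau_0$ is contained in $\Pi$, its orbit also contains an upper triangular matrix with all diagonal entries equal to $1$. So it is the orbit of $J$.
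\end{proof}

\begin{thm}\label{thm:two}
All the assertions of Theorem~\ref{thm:odd} also hold when $p=2$.
\end{thm}

\begin{proof}
Apply Section~\ref{sec:special} to the whole root system $A_m$, so that $\bs D=\bs Z$. Let $\xi=\varphi^*J$. As $\tr J=0$, the form $\xi$ corresponds to $\diag(J,0)$ under $(\mf g/\mf z)^*\cong\mf{sl}_{m+1}(k)$. The two blocks have different eigenvalues, so $\xi$ is generic.

The image of $\diag(g,\det g^{-1})\in\SL_{m+1}(\cO_r)$ in $M$ is mapped by $\varphi$ to $(\det g)g$. Hence $\varphi(M)$ and the scalars together generate $\GL_m(\cO_r)$. In particular, the orbit of $\xi$ corresponds to the full similarity class of $J$. By Lemma~\ref{lem:transverse} the triple $(\bs M,\Psi,\xi)$ is transverse, and (1) follows from Theorem~\ref{thm:bound}.

For the same reason, $\tau=\tau_0\circ\varphi$ is irreducible, where $\tau_0$ is given by Lemma~\ref{lem:selfdual}. It is real, is trivial on $Z$ and lies above $\psi_\xi$. By Proposition~\ref{prop:induction}, $\chi=\Ind_P^G\tau$ satisfies (2). The remaining assertions follow as before.
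\end{proof}

\begin{rem}
The group $Z$ is the full centre of $G$. Indeed, a central element acts trivially in $\chi\bar\chi$, and hence in every $\rho\in\Irr^\circ(G)$. The set $\Irr^\circ(G)$ is non-empty and stable under multiplication by the remaining irreducible characters of $G/Z$, so the element acts trivially in those too.
\end{rem}

\begin{rem}
For $\GL_n$, the character $\chi$ is regular, so $\chi(1)$ is within a constant factor of $q^{rn(n-1)/2}$ (see \cite{StSt}). Thus \eqref{eq:main} says that every $\rho\in\Irr^\circ(G)$ has multiplicity at least a constant times $\chi(1)^2\rho(1)/|G/Z|$. Comparing degrees shows that no such bound can hold with a factor that tends to infinity with $r$.
\end{rem}

\section{Finite rings and the role of the hypotheses}\label{sec:last}

\begin{cor}\label{cor:rings}
Let $\bs G$ be a simply connected simple Chevalley group scheme, and let $R$ be a finite commutative ring whose residue characteristics are all very good for $\bs G$. The following are equivalent.
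\begin{enumerate}
\item $R$ is a principal ideal ring.
\item $\bs G(R')/\bs Z(R')$ has the tensor square property for every quotient $R'$ of $R$.
\end{enumerate}
\end{cor}

\begin{proof}
A finite principal ideal ring is a product of rings of the form $\cO_r$ \cite{Hung}, and the tensor square property is preserved by direct products. For $r\geq2$ we apply Theorems~\ref{thm:odd} and~\ref{thm:two}. For $r=1$ the group is either simple and non-unitary, so that its Steinberg character works by \cite[Theorem~1.2]{HSTZ}, or it is $\PSL_2(3)$, where the character of degree $3$ works. Thus (1) implies (2).

If $R$ is not principal, it has a local quotient $R'$ whose maximal ideal has square zero and dimension $2$ over the residue field $\F_q$. Then $\bs G(R')/\bs Z(R')$ has an abelian normal subgroup $\mf g\oplus\mf g$ of order $q^{2\dim\bs G}$. The restriction of an irreducible $\chi$ to this subgroup has at most $|\bs G(\F_q)|<q^{\dim\bs G}$ distinct constituents. So the restriction of $\chi^2$ misses some character of the subgroup.
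\end{proof}

The following three examples concern the other hypotheses.

\begin{exa}
Let $\cO$ have characteristic zero, with $p\mid n$ and $q\nmid n$. For large $r$, every element of $1+\mf p^{r-1}$ is an $n$-th power. The group $\SL_n(\cO_r)/Z\subseteq\PGL_n(\cO_r)$ then contains the last congruence kernel $\mf{pgl}_n(k)$ of $\PGL_n(\cO_r)$. The character group of this kernel is $\mf{sl}_n(k)$, which contains the scalar matrices. If $\chi\bar\chi$ contained every irreducible character, then every scalar would be a difference of two matrices in the orbit of $\chi$. The multiset of eigenvalues of these matrices would be invariant under translation by $k$, forcing $q\mid n$. So $\SL_n(\cO_r)/Z$ does not have the tensor square property.
\end{exa}

\begin{exa}
Let $p\geq5$ and $3\nmid q+1$, so that $\GU_3(\cO_r)$ is the direct product of its centre and $\SU_3(\cO_r)$. By \cite[Theorem~1.1]{HSTZ}, the irreducible representation of $\SU_3(q)$ of degree $q^2-q$ has no fixed vector under any centraliser. We show that its inflation is missing from the conjugation character of $\SU_3(\cO_r)$ for every $r$, so that the tensor square property fails. It is enough to show that the centraliser of any $g\in\GU_3(\cO_r)$ maps onto a group containing a centraliser in $\GU_3(q)$.

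Lift $g$ to an element of $\GU_3(\cO)$ with distinct eigenvalues. Its centraliser in the ambient matrix ring reduces to a commutative subalgebra $\mathcal E\subseteq\Mat_3(\F_{q^2})$ of dimension $3$ that is stable under the adjoint involution. The unitary elements of $\mathcal E$ lift to the centraliser of $g$, by Hensel's lemma. The algebra $\mathcal E$ is generated by one element, unless its radical $\mf r$ has dimension $2$ and square zero. But then the image of $\mf r$ would be an isotropic line and the kernel of $\mf r$ its orthogonal complement, forcing $\dim\mf r\leq1$. Hence $\mathcal E$ has a Hermitian generator $h$. Choose $a\in\F_{q^2}\setminus k$ that is not an eigenvalue of $h$. Then $(h-a)(h-a^q)^{-1}$ is a unitary generator of $\mathcal E$, and its centraliser in $\GU_3(q)$ lies in $\mathcal E$, as required.
\end{exa}

\begin{exa}
Let $q$ be odd and $G=\GL_2(\cO_2)$. In contrast with the result of \cite{MS2} over fields, no square $\chi^2$ of an irreducible character contains all of $\Irr(G/Z)$. Suppose otherwise, and let $\epsilon$ be the quadratic character of the determinant. Then $\chi$ is real of level $2$, and $\epsilon\chi=\chi$. Its orbit consists of non-zero matrices $\xi$ of trace zero, and $\chi$ is induced from a linear character of the stabiliser of $\psi_\xi$. So $\epsilon$ is trivial on this stabiliser, which forces $\xi$ to be nilpotent. If $\xi$ is a difference of two non-zero nilpotent matrices, then both are multiples of $\xi$. Hence $\psi_\xi$ has multiplicity $q-2$ in $\chi\bar\chi$. But $q$ distinct irreducible characters of $G/Z$ lie above $\psi_\xi$, which is a contradiction.
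\end{exa}

\begin{thebibliography}{99}
\bibitem{Frame} J.~S. Frame, \emph{On the reduction of the conjugating representation of a finite group}, Bull. Amer. Math. Soc. \textbf{53} (1947), 584--589.
\bibitem{GHS} A.~Gupta, M.~Hassain and P.~Singla, \emph{On tensor products of regular characters of the general linear and unitary groups of degree two over the principal ideal local rings of finite length}, arXiv:2511.01591.
\bibitem{Hain} R.~Hain, \emph{Hecke actions on loops and periods of iterated Shimura integrals}, preprint, 2023.
\bibitem{HSTZ} G.~Heide, J.~Saxl, P.~H. Tiep and A.~E. Zalesski, \emph{Conjugacy action, induced representations and the Steinberg square for simple groups of Lie type}, Proc. Lond. Math. Soc. \textbf{106} (2013), 908--930.
\bibitem{Hill93} G.~Hill, \emph{A Jordan decomposition of representations for $\GL_n(\cO)$}, Comm. Algebra \textbf{21} (1993), 3529--3543.
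\bibitem{Hill95} G.~Hill, \emph{Regular elements and regular characters of $\GL_n(\cO)$}, J. Algebra \textbf{174} (1995), 610--635.
\bibitem{Hiss} G.~Hiss, \emph{Die adjungierten Darstellungen der Chevalley-Gruppen}, Arch. Math. \textbf{42} (1984), 408--416.
\bibitem{Hung} T.~W. Hungerford, \emph{On the structure of principal ideal rings}, Pacific J. Math. \textbf{25} (1968), 543--547.
\bibitem{Isaacs} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem{LS} V.~Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.
\bibitem{Lusztig} G.~Lusztig, \emph{Representations of reductive groups over finite rings}, Represent. Theory \textbf{8} (2004), 1--14.
\bibitem{MT} G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.
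\bibitem{MS1} N.~Monteiro and A.~Stasinski, \emph{The conjugation representation of $\GL_2$ and $\SL_2$ over finite local rings}, arXiv:2412.08539.
\bibitem{MS2} N.~Monteiro and A.~Stasinski, \emph{A tensor square theorem for characters of $\GL_n(q)$}, arXiv:2609.17319.
\bibitem{OAI} OpenAI, \emph{Universal tensor squares for symmetric groups}, preprint, 2026.
\bibitem{Roth} R.~L. Roth, \emph{On the conjugating representation of a finite group}, Pacific J. Math. \textbf{36} (1971), 515--521.
\bibitem{SpSt} T.~A. Springer and R.~Steinberg, \emph{Conjugacy classes}, Lecture Notes in Math. \textbf{131}, Springer, 1970, 167--266.
\bibitem{StSt} A.~Stasinski and S.~Stevens, \emph{The regular representations of $\GL_N$ over finite local principal ideal rings}, Bull. Lond. Math. Soc. \textbf{49} (2017), 1066--1084.
\bibitem{St63} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.
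\bibitem{St75} R.~Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.
\bibitem{Tiep} P.~H. Tiep, \emph{The conjugation representation of the binary modular congruence group}, arXiv:2303.02807.
\end{thebibliography}

\end{document}
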